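\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\1}{\mathbf 1}
\newcommand{\HH}[1]{(\mathbf H_{#1})}
\newcommand{\eps}{\varepsilon}

\title[Annealed heat kernel bounds on long-range percolation clusters]
{Annealed heat kernel bounds for random walks on long-range percolation clusters}
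\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the simple random walk on the infinite cluster of supercritical long-range percolation on $\Z^d$, where the edge $\{x,y\}$ is open with probability $J(x-y)\sim\beta|x-y|^{-d-\alpha}$ and $0<\alpha<\min\{2,d\}$. We prove that the heat kernel $p_n(0,y)$ of $X$, averaged over the environment, is comparable to
\[
n^{-d/\alpha}\wedge\frac{n}{|y|^{d+\alpha}}
\]
for all large $n$ and all $y\in\Z^d$. This is the long-range counterpart of Barlow's annealed Gaussian estimates. For $|y|\gg n^{1/\alpha}$ we also find the exact asymptotics of the stationary annealed transition probability, with a constant given by effective resistances. The upper bound comes from a self-improving iteration that originates in the theory of singular jump kernels.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a reversible Markov chain on $\Z^d$ with heat kernel $p_n(x,y)$. If the jump rate from $x$ to $y$ has order $|x-y|^{-d-\alpha}$ with $\alpha\in(0,2)$, then $p_n$ behaves like the density of an isotropic $\alpha$-stable process. For the simple random walk on a long-range percolation cluster, the jump rate has this order only on average. In each realization a vertex has finitely many neighbours, and the jump kernel has no useful pointwise bound from either side.

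Crawford and Sly \cite{CS1} pointed out that this model lacks sharp estimates like those of Barlow \cite{Ba} for nearest-neighbour percolation. Barlow's results include two-sided Gaussian bounds for the annealed kernel, that is, the kernel averaged over the environment. We solve the corresponding long-range problem, which we formulate as follows.

\medskip
{\bf Problem:} \emph{Consider supercritical long-range percolation with edge probabilities of order $|x-y|^{-d-\alpha}$, where $0<\alpha<\min\{2,d\}$. Is the annealed heat kernel comparable to the $\alpha$-stable density at all distances?}
\medskip

Here $f$ is comparable to $g$, written $f\asymp g$, if $f/g$ stays between two positive constants.

\medskip
Stable-like estimates for deterministic jump kernels go back to \cite{BL,CK}. They were extended in \cite{CKW} to random conductances $w_{xy}|x-y|^{-d-\alpha}$ under moment conditions on $w_{xy}$, which long-range percolation does not satisfy. See also \cite{ACSY} for recent bounds for a class of long-range conductance models.

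For long-range percolation, \cite{CS1} proves the upper bound $p_n\le Cn^{-d/\alpha}(\log n)^{\delta_0}$, which does not decay in space. Can, Croydon and Kumagai \cite{CCK} obtained on-diagonal lower bounds and determined the spectral dimension. Convergence to a stable process was proved in \cite{CS2} for $\alpha<1$ and in \cite{BT} for $\alpha\in[1,2)$, but these limit theorems give no pointwise information. The critical one-dimensional model is studied in \cite{FHK}. To our knowledge, no pointwise off-diagonal estimate of the correct order was known.

We now describe the model. Let $d\ge1$ and $0<\alpha<\min\{2,d\}$. Let $J:\Z^d\to[0,1]$ depend only on $|z|$, with $J(0)=0$. Under $\Pp$, each pair $\{x,y\}$ is open with probability $J(x-y)$, independently of all others. We write $\omega$ for the set of open edges, $\cC(x)$ for the cluster of $x$, and $\cC=\{x:|\cC(x)|=\infty\}$. As in \cite{CS1}, we assume that for some $\beta,L_0>0$,
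\[
{\bf(A)}\qquad J(z)=1-e^{-\beta|z|^{-d-\alpha}}\quad\text{for }|z|\ge L_0,\qquad\text{and}\qquad\theta:=\Pp(0\in\cC)>0 .
\]
Let $P_x$ be the law of the discrete-time simple random walk on $\omega$ started at $x$. Put
\[
\mu(x):=\deg(x)\vee1,\qquad p_n(x,y):=\frac{P_x(X_n=y)}{\mu(y)} .
\]
The stationary annealed law $\Q$ is defined by
\[
\Q(\,\cdot\,):=\bar\mu^{-1}\,\E\big[\mu(0)P_0(\,\cdot\,);\,0\in\cC\big],\qquad\bar\mu:=\E[\mu(0);\,0\in\cC].
\]
Our main result is the following.

\begin{theorem}\label{t:main}
Assume {\bf(A)}. There are $c_1,c_2>0$ and $n_0\ge1$ such that for all $n\ge n_0$ and $y\in\Z^d$,
\begin{equation}\label{e:main}
c_1\Big(n^{-d/\alpha}\wedge\frac{n}{|y|^{d+\alpha}}\Big)\le\E\big[p_n(0,y)\,\big|\,0\in\cC\big]\le c_2\Big(n^{-d/\alpha}\wedge\frac{n}{|y|^{d+\alpha}}\Big).
\end{equation}
The upper bound holds for all $n\ge1$. The same estimates hold for $\E[P_0(X_n=y)\,|\,0\in\cC]$ and for $\Q(X_n=y)$.
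\end{theorem}

Far from the diagonal we can identify the constant. Let $\cR$ be the effective resistance from $0$ to infinity, with $\cR=\infty$ if $0\notin\cC$. Let $\cR'$ be an independent copy of $\cR$.

\begin{theorem}\label{t:tail}
Assume {\bf(A)}. As $n\to\infty$ and $|y|/n^{1/\alpha}\to\infty$,
\[
\frac{\Q(X_n=y)}{nJ(y)}\longrightarrow\frac1{\bar\mu}\,\E\Big[\frac1{1+\cR+\cR'}\Big].
\]
\end{theorem}

\begin{remark}
We list some cases and consequences.
\begin{itemize}
\item[1.] If $J(z)=1$ for $|z|=1$, as in the basic model of \cite{CCK}, then every $\beta>0$ is allowed. Without nearest-neighbour edges, the theorems cover the entire supercritical phase.
\item[2.] Summing \eqref{e:main} over $n$ gives the Green function estimate
\[
\E\Big[\sum_{n\ge0}p_n(0,y)\,\Big|\,0\in\cC\Big]\asymp(1+|y|)^{\alpha-d},\qquad y\in\Z^d.
\]
Averaging \eqref{e:main} over a Poisson number of steps gives the same two-sided bound for the continuous-time walk at all times $t\ge1$.
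\item[3.] The average over $\omega$ cannot be removed, since $p_n(0,\cdot)$ has finite support almost surely.
\end{itemize}
\end{remark}

The method comes from the work of Kim and Wang \cite{KW} and of Kassmann, Kim and Kumagai \cite{KKK} on processes that jump parallel to the coordinate axes. There too the jump kernel has no pointwise bound, so Meyer's decomposition gives no direct estimate. Their remedy is to assume an off-diagonal bound with a weak decay exponent $q$, to decompose the path at one jump, and to deduce the bound with a larger exponent. Finitely many repetitions reach the sharp exponent.

We apply this scheme to the annealed kernel, with the independence of the edges in place of the L\'evy system. The new difficulty is that the walk remembers a long edge and may cross it many times. We cut the path at the first and the last crossing. If the walk finally leaves the edge at its far end, we get the sharp bound at once. If it leaves at the near end, we get a shorter path with the same endpoints, multiplied by a small factor. This second case drives the iteration.

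Several other ingredients have precedents. Splitting at half time is from \cite{BGK}. The forward--backward martingale decomposition is from \cite{LZ}, and a second moment version for this model appears in \cite{BT}. Repeated crossings of a long edge are analysed in \cite{CS2,BT}. The lower bound adapts the jump insertion argument of \cite{CK,KW}. The iteration must start from an on-diagonal bound that has all moments and no logarithmic factor. We derive this from \cite{CS1} by a Nash-type argument, using a hierarchy of clusters related to those in \cite{Bi,CS1}.

The rest of the paper is arranged as follows. Section \ref{s:pre} contains the on-diagonal bound, its stability under adding an edge, and displacement estimates. In Section \ref{s:up} we prove the upper bound by iteration, the main technical result being Proposition \ref{p:main}. Section \ref{s:low} gives the lower bound and the proof of Theorem \ref{t:tail}. The Nash-type inequality is proved in the Appendix.

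\medskip
{\bf Notations.}
We put $\nu:=d/\alpha>1$. We write $f\lesssim g$ if $f\le Cg$, where $C$ depends only on $d,\alpha,J$ and on parameters that are fixed in the statement. The symbol $\Q[\,\cdot\,]$ also denotes expectation, and $\|\cdot\|_m$ is the norm of $L^m(\Q)$ unless we say otherwise. All cubes have as side length a power of $3$. A cluster of a cube is a connected component of the open edges with both endpoints in that cube. We often use the following consequences of {\bf(A)}:
\[
J(z)\lesssim|z|^{-d-\alpha},\qquad\sum_{|z|>\lambda}J(z)\lesssim\lambda^{-\alpha},\qquad\sum_{|z|\le\lambda}|z|^2J(z)\lesssim\lambda^{2-\alpha}.
\]

\section{Preliminaries}\label{s:pre}

\subsection{Paths and clusters}

A path is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ in $\Z^d$. It is open if every pair $\{\gamma_{i-1},\gamma_i\}$ is open. Put
\[
W(\gamma):=\1_{\{\gamma\text{ open}\}}\prod_{i=0}^n\frac1{\mu(\gamma_i)},\qquad w(\gamma):=\1_{\{\gamma\text{ open}\}}\prod_{i=1}^{n-1}\frac1{\mu(\gamma_i)} .
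\]
Then $p_n(x,y)$ is the sum of $W(\gamma)$ over the paths of length $n$ from $x$ to $y$. We use this as the definition at isolated vertices. For $n\ge1$ we write
\begin{equation}\label{e:h}
h_n(y):=\Q(X_n=y)=\bar\mu^{-1}\sum_{\gamma:\,0\to y}\E[w(\gamma);\,0\in\cC].
\end{equation}
For $e=\{x,z\}$ put $J(e):=J(x-z)$. By independence, for every $F\ge0$,
\begin{equation}\label{e:palm}
\E[F(\omega);\,e\in\omega]=J(e)\,\E[F(\omega\cup e)].
\end{equation}
Adding an edge that $\gamma$ does not use can only decrease $w(\gamma)$.

Let $\Q^\circ$ be defined like $\Q$, with the weight $\deg(0)$ in place of $\mu(0)\1_{\{0\in\cC\}}$. Then $\Q\le C\Q^\circ$. Under both laws, the environment seen from the walk is stationary. Also, the reversed walk $(X_{n-i}-X_n)_{i\le n}$, together with the environment seen from $X_n$, has the same law as $((X_i)_{i\le n},\omega)$. These facts follow from the symmetry of $w$ and translation invariance. Since $\mu(0)$ has all moments, a function of $\omega$ with all moments under $\Pp$ has all moments under $\Q$.

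A stationary field is a family $F_x=F(\tau_x\omega)$, where $\tau_x$ is the shift. For such a field with $F\ge0$, translation invariance gives $\E\sum_xp_s(0,x)F_x=\E[F_0\sum_xp_s(x,0)]$. Since $\sum_xp_s(0,x)\le1$, Jensen's inequality yields
\begin{equation}\label{e:mtp}
\Big\|\sum_xp_s(0,x)F_x\Big\|_{L^m(\Pp)}\le\|F_0\|_{L^m(\Pp)},\qquad m\ge1 .
\end{equation}

Let $\widetilde X$ be the continuous-time walk with holding times of mean one. Its heat kernel is $\widetilde p_t=\sum_ke^{-t}\frac{t^k}{k!}p_k$. We use two results on long-range percolation.

\begin{theorem}\label{t:cited}
Assume {\bf(A)}.
\begin{itemize}
\item[(i)] \cite[Theorem 3.2]{Bi} There are $v_*,\kappa_*\in(0,1)$ such that, for large $L$, a cube of side $L$ has a cluster with at least $v_*L^d$ vertices, except with probability at most $\exp(-L^{\kappa_*})$.
\item[(ii)] \cite[Theorem 1]{CS1} There are $C,\delta_0>0$ and a random variable $T$ such that, on $\{0\in\cC\}$, we have $\widetilde p_t(0,0)\le Ct^{-\nu}(\log t)^{\delta_0}$ for all $t\ge T\vee2$. Moreover, $\Pp(T>k\,|\,0\in\cC)\le C_mk^{-m}$ for every $m$.
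\end{itemize}
\end{theorem}

Since $\widetilde p_t\le1$, part (ii) implies
\begin{equation}\label{e:crude}
\|\widetilde p_t(0,0)\|_m\le C_m\,t^{-\nu}(\log t)^{\delta_0},\qquad t\ge2,\ m\ge1 .
\end{equation}
Part (i) of the next lemma is close to \cite[Theorem 2]{CS1}. We give a proof of the form that we need.

\begin{lemma}\label{l:clusters}
\begin{itemize}
\item[(i)] For all $\eps,m>0$, a cube of side $L$ has at most one cluster with $L^\eps$ or more vertices, except with probability $O(L^{-m})$.
\item[(ii)] The variable $|\cC(0)|\1_{\{0\notin\cC\}}$ has all moments.
\item[(iii)] For $y\ne0$, we have $\E\big[|\cC(0)|;\,y\in\cC(0),\,0\notin\cC\big]\lesssim|y|^{-d-\alpha}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $\eps<\alpha$. Tile the cube $B$ by cubes $D$ of side $h$, where $h$ is maximal with $h^\alpha\le L^{\eps/2}$. Condition on the edges inside the tiles, and let $K_D$ be the largest cluster of $D$. By Theorem \ref{t:cited}(i), we may assume that $|K_D|\ge v_*h^d$ for all $D$.

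A vertex in a tile adjacent to $D$ has no edge to $K_D$ with probability at most $\exp(-ch^{-\alpha})$. So the sets $K_D$ of two adjacent tiles are joined, except with probability $\exp(-ch^{d-\alpha})$. Hence we may assume that $K:=\bigcup_DK_D$ lies in one cluster of $B$.

Now condition also on the edges with no endpoint in $K$. They determine the components of $B\setminus K$. A component with at least $L^\eps$ vertices has no edge to $K$ with probability at most $\exp(-cL^\eps h^{-\alpha})\le\exp(-cL^{\eps/2})$. A union bound proves (i).

(ii) Fix $a>1$ and put $\eps:=1/(2a)$. For large $k$, choose a power of $3$ with $k^a\le L<3k^a$. Explore $\cC(0)$ vertex by vertex until $k$ vertices are found. An edge longer than $L/(2k)$ is met with probability $\lesssim k(L/k)^{-\alpha}$. If none is met and $|\cC(0)|\ge k$, then the cluster of $0$ in the centred cube of side $L$ has at least $k\ge L^\eps$ vertices.

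Apply (i) and Theorem \ref{t:cited}(i) to the centred cubes of side $3^iL$, $i\ge0$. Outside an event of probability $O(1/L)$, induction on $i$ shows that the cluster of $0$ in each of them has at least $v_*(3^iL)^d$ vertices. Thus $\Pp(k\le|\cC(0)|<\infty)\lesssim k^{1+\alpha-a\alpha}+k^{-a}$, and $a$ is arbitrary.

(iii) A self-avoiding open path from $0$ to $y$ contains an edge $\{x,z\}$ of length at least $|y|/|\cC(0)|$. Apply \eqref{e:palm} to this edge and put $V:=|\cC(0)|+|\cC(y)|$. The expectation is at most
\[
\E\Big[V\sum_{x\in\cC(0)}\sum_{z\in\cC(y)}J(x-z)\1_{\{|x-z|\ge|y|/V\}};\,V<\infty\Big]\lesssim|y|^{-d-\alpha}\,\E[V^{d+\alpha+3};\,V<\infty].
\]
The last expectation is bounded by (ii).
\end{proof}

\subsection{Nash-type inequality and on-diagonal upper estimates}

The Dirichlet form of the walk is $\cE(f):=\sum_{\{x,z\}\in\omega}(f(x)-f(z))^2$. It satisfies a Nash-type inequality outside a sparse set of vertices. The proof is in the Appendix.

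\begin{proposition}\label{p:nash}
There are $C_1,\kappa_1>0$ with the following property. For each large $r=3^j$ there is a stationary field $\iota_r$, with values in $[0,1]$, such that $\E[\iota_r(0);\,0\in\cC]\le C_1r^{-\kappa_1}$ and
\[
\sum_x\mu(x)(1-\iota_r(x))f(x)^2\le C_1r^\alpha\cE(f)+C_1r^{-d}\Big(\sum_x|f(x)|\Big)^2\qquad\text{for all }f\in\ell^1(\Z^d).
\]
\end{proposition}

Define a stationary field by
\[
M_x:=\begin{cases}\mu(x)+\sup_{k\ge0}(k+1)^\nu p_{2k}(x,x)&\text{if }x\in\cC,\\ |\cC(x)|^2&\text{if }x\notin\cC.\end{cases}
\]
In both cases $M_x\ge\mu(x)$.

\begin{proposition}\label{p:ondiag}
The variable $M_0$ has all moments under $\Pp$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:clusters}(ii) it suffices to work on $\{0\in\cC\}$, and hence under $\Q$. Let $f_t:=\widetilde p_t(0,\cdot)$ and $\varphi(t):=\sum_x\mu(x)f_t(x)^2=\widetilde p_{2t}(0,0)$. Since $\lambda e^{-2\lambda t}\le t^{-1}e^{-\lambda t}$, the spectral theorem gives $\cE(f_t)\le t^{-1}\varphi(t/2)$.

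For large $t$, apply Proposition \ref{p:nash} to $f_t$, with $r$ maximal such that $C_1r^\alpha\le2^{-1-\nu}t$. Writing $a(t):=t^\nu\varphi(t)$, we get
\begin{equation}\label{e:rec}
a(t)\le\tfrac12a(t/2)+C+\Delta(t),\qquad\Delta(t):=t^\nu E_0\big[\iota_r(\widetilde X_t)\,\widetilde p_t(0,\widetilde X_t)\big].
\end{equation}
We have $\widetilde p_t(0,x)^2\le\widetilde p_t(0,0)\widetilde p_t(x,x)$. So H\"older's inequality, stationarity and \eqref{e:crude} give
\[
\|\Delta(t)\|_m\le t^\nu\|\iota_r(0)\|_{2m}\|\widetilde p_t(0,0)\|_{2m}\le C_m\,r^{-\kappa_1/(4m)}(\log t)^{\delta_0}.
\]
This is summable over dyadic $t$. As $\varphi$ is decreasing and at most $1$, iterating \eqref{e:rec} shows that $\sup_ta(t)$ has all moments.

Finally, $p_{2k}(0,0)$ is decreasing in $k$. A Poisson variable of mean $k$ is even and at most $2k$ with probability bounded below. Hence $p_{2k}(0,0)\lesssim\widetilde p_k(0,0)$, and the claim follows.
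\end{proof}

By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:pM}
p_k(a,b)\lesssim(M_aM_b)^{1/2}(k+1)^{-\nu}\qquad\text{for }a,b\in\cC,\ k\ge0 .
\end{equation}
Let $F\ge0$ be a function of $\omega,X_0,\dots,X_l$, and let $n\ge l$. The Markov property, \eqref{e:pM} and stationarity give
\begin{equation}\label{e:pin}
\Q[F;\,X_n=y]=\Q\big[F\mu(y)p_{n-l}(X_l,y)\big]\lesssim(n-l+1)^{-\nu}\|F\|_2 .
\end{equation}

To use \eqref{e:palm} we need a bound that survives the addition of an arbitrary edge. Put $U_x:=M_x^{4+4\nu}$. The proof below uses the standard fact that a long defective renewal process contains one long step.

\begin{lemma}\label{l:edge}
Let $e=\{x,z\}$, and suppose that $x$ lies in an infinite cluster of $\omega\cup e$. Then the heat kernel $p'$ of $\omega\cup e$ satisfies
\[
p'_n(a,b)\lesssim(U_x+U_z)(n+1)^{-\nu}\qquad\text{for }a,b\in\{x,z\},\ n\ge0,
\]
where $U_x$ and $U_z$ are evaluated in $\omega$.
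\end{lemma}

\begin{proof}
Put $M:=M_x+M_z$. For the walk on $\omega\cup e$ started at $a$, let $f_k(a,b)$ be the probability that the first return to $\{x,z\}$ occurs at time $k$ and at the point $b$. For $k\ge2$ such a path does not use $e$, so its probability is no larger than in $\omega$.

If $a\in\cC$, then \eqref{e:pM} gives $f_k(a,b)\lesssim M^2k^{-\nu}$. If $a\notin\cC$, then the degrees in $\cC(a)$ sum to at most $M$. By the commute time identity \cite{LP}, expected hitting times in $\cC(a)$ are at most $M^2$. So the return time to $a$ has an exponential tail on the scale $M^2$. In all cases,
\begin{equation}\label{e:fk}
f_k(a,b)\lesssim M^{2\nu}k^{-\nu},\qquad k\ge1 .
\end{equation}

The sum $\sum_np'_n(b,b)$ is the effective resistance from $b$ to infinity in $\omega\cup e$. One of $x,z$ lies in $\cC$. By Rayleigh's monotonicity principle \cite{LP} and \eqref{e:pM}, this resistance is at most $1+CM$. Hence the expected number of visits to $\{x,z\}$ is at most an integer $\Lambda\lesssim M^2$. By the Markov property, the powers of the $2\times2$ matrix $F:=\sum_kf_k$ satisfy $F^i(a,b)\le2^{-\lfloor i/(2\Lambda)\rfloor}$.

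Consider a path of length $n\ge1$ from $a$ to $b$, cut at its visits to $\{x,z\}$. Suppose that its longest piece has $i$ pieces before it and $i'$ pieces after it. That piece has length at least $n/(i+i'+1)$, and its length is determined by the lengths of the others. Apply \eqref{e:fk} to it and sum over the other pieces:
\[
p'_n(a,b)\lesssim M^{2\nu}n^{-\nu}\sum_{i,i'\ge0}(i+i'+1)^\nu\,2^{-(i+i')/(2\Lambda)}\lesssim M^{2\nu}\Lambda^{2+\nu}n^{-\nu}.\qedhere
\]
\end{proof}

\subsection{The truncated walk}

Call a step fresh if its edge has not been crossed before. Suppose that $\gamma$ has length at least one and does not use $e$, and that $\gamma e$ extends $\gamma$ by a step along $e$. By \eqref{e:palm}, $\E[w(\gamma e)]\le J(e)\E[w(\gamma)]$. Also $\Q^\circ(X_1=z)=J(z)/\E[\deg(0)]$. Therefore
\begin{equation}\label{e:fresh}
\Q^\circ\big(X_{i+1}-X_i=z\text{ and this step is fresh}\,\big|\,X_0,\dots,X_i\big)\lesssim J(z).
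\end{equation}
We do not condition on $\omega$ here. This inequality replaces the L\'evy system.

\begin{proposition}\label{p:exit}
Let $n\ge1$, $\rho>0$ and $\eta:=n/\rho^\alpha$.
\begin{itemize}
\item[(i)] $\Q^\circ(\max_{i\le n}|X_i|\ge\rho)\lesssim\eta$.
\item[(ii)] For every integer $k\ge1$,
\[
\Q\Big(|X_n|\ge\rho,\ \max_{i\le n}|X_i-X_{i-1}|\le\frac\rho{8k}\Big)\le C_k\,\eta^k .
\]
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $\eta\le1$. For $\lambda>0$ define
\[
\xi_i:=(X_i-X_{i-1})\1_{\{|X_i-X_{i-1}|\le\lambda\}},\qquad S^*:=\max_{l\le n}\Big|\sum_{i\le l}\xi_i\Big|,\qquad A:=\sum_{i\le n}|\xi_i|^2 .
\]
Let $b(x):=E_x[\xi_1]$. Given $\omega$, the variables $D_i:=\xi_i-b(X_{i-1})$ are martingale differences. The variables $D_i':=-\xi_i-b(X_i)$ play the same role for the reversed walk, and
\[
2\sum_{i\le l}\xi_i=\sum_{i\le l}D_i-\sum_{i\le l}D_i'+b(X_0)-b(X_l).
\]
The quantity $|b(X_{i-1})|^2$ is at most the conditional expectation of $|\xi_i|^2$ given the past. So the dual form of Doob's inequality \cite{Bu} gives $\|\sum_{i\le n}|b(X_{i-1})|^2\|_m\le m\|A\|_m$. By the Burkholder--Davis--Gundy inequality and time reversal,
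\begin{equation}\label{e:LZ}
\|S^*\|_{2m}^2\le C_m\|A\|_m,\qquad m\ge1,
\end{equation}
and this holds under both $\Q$ and $\Q^\circ$.

(i) Take $\lambda=\rho$ and $m=1$. Then $\Q^\circ[A]\lesssim n\rho^{2-\alpha}$, and a step longer than $\rho$ occurs with probability $\lesssim\eta$. Now use \eqref{e:LZ} and Chebyshev's inequality.

(ii) Take $\lambda:=\rho\,\eta^{1/(2\alpha)}$, so that $n\lambda^{-\alpha}=\eta^{1/2}\le1$. We first show that
\begin{equation}\label{e:A}
\|A\|_m\le C_m\lambda^2\qquad\text{for every integer }m\ge1 .
\end{equation}
Let $N_e$ be the number of crossings of $e$ up to time $n$, and let $|e|$ be the length of $e$. Put
\[
A_0:=\sum_{|e|\le\lambda}|e|^2\1_{\{N_e\ge1\}},\qquad A_1:=\sum_{|e|\le\lambda}|e|^2N_e^{2m}.
\]
Since $A=\sum_{|e|\le\lambda}|e|^2N_e$, Jensen's inequality gives $A^{2m}\le A_0^{2m-1}A_1$. By \eqref{e:fresh},
\[
\Q^\circ\big[e^{A_0/\lambda^2}\big]\le\Big(1+C\sum_{|z|\le\lambda}J(z)\frac{|z|^2}{\lambda^2}\Big)^n\le e^{Cn\lambda^{-\alpha}}\lesssim1 .
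\]
Next, let $N_*$ be the total number of crossings of $\{X_0,X_1\}$ by the infinite walk. Since $N^{2m}\le2m\sum_{i\le N}i^{2m-1}$, stationarity gives $\Q[A_1]\le2mn\,\Q[|\xi_1|^2N_*^{2m-1}]$. The number $N_*$ is at most twice the number of visits to $0$. Given $\omega$ and $X_1$, the number of returns to $0$ is dominated by a geometric variable of mean $G:=\mu(0)\sum_ip_i(0,0)\ge1$. By \eqref{e:palm}, Lemma \ref{l:edge} and Proposition \ref{p:ondiag},
\[
\Q[A_1]\le C_m\,n\sum_{|z|\le\lambda}|z|^2\,\E\big[G^{2m-1};\,\{0,z\}\in\omega,\,0\in\cC\big]\le C_m\,n\sum_{|z|\le\lambda}|z|^2J(z)\le C_m\lambda^2 .
\]
Hence $\Q[A^m]\le\Q[A_0^{2m-1}]^{1/2}\Q[A_1]^{1/2}\le C_m\lambda^{2m}$, which is \eqref{e:A}.

By \eqref{e:fresh}, the walk crosses $2k$ or more distinct edges longer than $\lambda$ with probability at most $C_k(n\lambda^{-\alpha})^{2k}=C_k\eta^k$. Suppose that it crosses fewer, and that the event in (ii) occurs. Mark $0$, $X_n$ and the endpoints of these edges. There are at most $4k$ marked points. Two successively visited marked points are at distance at most $\max\{\rho/(8k),2S^*\}$. Erasing loops from the sequence of marked points, we obtain
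\[
\rho\le4k\max\{\rho/(8k),\,2S^*\},
\]
and so $S^*\ge\rho/(8k)$. By \eqref{e:LZ} and \eqref{e:A} with $m=2k$, this has probability at most $C_k(\lambda/\rho)^{4k}=C_k\eta^{2k/\alpha}\le C_k\eta^k$.
\end{proof}

\section{Upper bound estimates}\label{s:up}

\subsection{Upper bounds and outline of the proof}

Recall $h_n$ from \eqref{e:h}. Since $\mu\ge1$,
\begin{equation}\label{e:order}
\E[p_n(0,y);\,0\in\cC]\le\E[P_0(X_n=y);\,0\in\cC]\le\bar\mu\,h_n(y).
\end{equation}
So all upper bounds in Theorem \ref{t:main} follow from the next result.

\begin{theorem}\label{t:up}
For all $n\ge1$ and $y\in\Z^d$, we have $h_n(y)\lesssim n^{-\nu}\wedge n|y|^{-d-\alpha}$.
\end{theorem}

Put $q_*:=1+\nu$. Following \cite{KKK,KW}, we introduce a condition for each $q\in[0,q_*]$.
\begin{itemize}
\item[$\HH q$] There is a constant $C_q$ such that for all $n\ge1$ and $y\in\Z^d$,
\[
h_n(y)\le C_q\,n^{-\nu}\Big(1\wedge\frac n{|y|^\alpha}\Big)^q .
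\]
\end{itemize}
Condition $\HH0$ is \eqref{e:pin} with $F=1$ and $l=0$. Theorem \ref{t:up} is $\HH{q_*}$.

\begin{lemma}\label{l:improve}
If $\HH q$ holds for some $q\in[0,q_*)$, then $\HH{(q+1/2)\wedge q_*}$ holds.
\end{lemma}

With this lemma, Theorem \ref{t:up} follows from the finite chain
\[
\HH0\ \Longrightarrow\ \HH{1/2}\ \Longrightarrow\ \HH1\ \Longrightarrow\ \cdots\ \Longrightarrow\ \HH{q_*}.
\]

To prove the lemma we sort the paths in \eqref{e:h}. From now on $\rho:=|y|>0$ and $\eta:=n/\rho^\alpha$. Note that $n^{-\nu}\eta^{q_*}=n\rho^{-d-\alpha}$.

\begin{definition}\label{d:types}
Put $k_*:=\lceil2q_*+1\rceil$, and call an edge long if its length exceeds $\rho/(16k_*)$. Let $\gamma$ be a path of length $n$ from $0$ to $y$. It has type O if it uses no long edge. Otherwise let $e=\{x,z\}$ be the first long edge that it uses, and suppose that
\begin{itemize}
\item the first crossing of $e$ is step $s+1$, and it goes from $x$ to $z$;
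\item the last crossing of $e$ is step $s+j$, and $u:=n-s-j$ steps remain after it.
\end{itemize}
We say that $\gamma$ has type A if $\gamma_{s+j}=z$, and type B if $\gamma_{s+j}=x$.
\end{definition}

Let $h^{\rm O}$ and $h^{\rm B}$ be the contributions of types O and B to $h_n(y)$. Let $h^{\rm A}_j$ be the contribution of type A with a given $j\ge1$. The main technical result is the following.

\begin{proposition}\label{p:main}
Let $\eta\le1$. Then:
\begin{itemize}
\item[(i)] $h^{\rm O}\lesssim n^{-\nu}\eta^{q_*+1/2}$;
\item[(ii)] $h^{\rm A}_j\lesssim j^{-\nu}n^{-\nu}\eta^{q_*}$ for every $j\ge1$;
\item[(iii)] if $\HH q$ holds for some $q\in[0,q_*]$, then $h^{\rm B}\lesssim n^{-\nu}\eta^{q+1/2}$.
\end{itemize}
\end{proposition}

\subsection{Proofs of Lemma \ref{l:improve} and Proposition \ref{p:main}}

\begin{proof}[Proof of Lemma \ref{l:improve}]
If $|y|^\alpha<n$, use $\HH0$. Otherwise add the three bounds of Proposition \ref{p:main}, using $\sum_jj^{-\nu}<\infty$.
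\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
(i) There is no path of type O if $n=1$, so let $n\ge2$. One of the two halves of the path has displacement at least $\rho/2$. By time reversal, which replaces $y$ by $-y$, it suffices to treat the first half. Let $l\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. Let $F$ be the indicator of the event that $|X_l|\ge\rho/2$ and no long edge is used up to time $l$. By \eqref{e:pin} and Proposition \ref{p:exit}(ii),
\[
\Q[F;\,X_n=y]\lesssim n^{-\nu}\|F\|_2\lesssim n^{-\nu}\eta^{k_*/2}\le n^{-\nu}\eta^{q_*+1/2}.
\]

(ii) For an open path of type A or B, write
\begin{equation}\label{e:three}
w(\gamma)=\prod_{i=1}^{s}\frac1{\mu(\gamma_i)}\cdot\prod_{i=s+1}^{s+j-1}\frac1{\mu(\gamma_i)}\cdot\prod_{i=s+j}^{n-1}\frac1{\mu(\gamma_i)} .
\end{equation}
Apply \eqref{e:palm} to $e$, so that \eqref{e:three} is evaluated in $\omega\cup e$. The first $s$ steps and the last $u$ steps do not use $e$. They are therefore open in $\omega$, and their products can only increase if we use the degrees of $\omega$. Summed over these two pieces, the outer products give at most
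\[
\mu(0)p_s(0,x)\qquad\text{and}\qquad\mu(y)p_u(y,\gamma_{s+j}).
\]
The middle product equals $1$ if $j=1$. If $j\ge2$, its sum is at most $p'_{j-2}(z,a)$, where $a$ is the endpoint of $e$ other than $\gamma_{s+j}$. The condition $0\in\cC$ in \eqref{e:h} places $e$ in an infinite cluster of $\omega\cup e$. By Lemma \ref{l:edge}, the middle sum is therefore
\begin{equation}\label{e:middle}
\text{at most }1,\quad\text{and at most }C(U_x+U_z)j^{-\nu}.
\end{equation}

For type A, we use $J(x-z)\lesssim\rho^{-d-\alpha}$ and obtain
\[
h^{\rm A}_j\lesssim j^{-\nu}\rho^{-d-\alpha}\sum_{s=0}^{n-j}\E\Big[\mu(0)\mu(y)\sum_{x,z}p_s(0,x)p_u(y,z)(U_x+U_z)\Big].
\]
The inner double sum is at most $\sum_xp_s(0,x)U_x+\sum_zp_u(y,z)U_z$. By \eqref{e:mtp} and Proposition \ref{p:ondiag}, each expectation is bounded. This proves (ii).

(iii) For type B, the outer pieces do not involve $z$, so we sum over $z$ first. Put
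\[
\widetilde U_x:=\rho^\alpha\sum_{z:\,\{x,z\}\text{ long}}J(x-z)(U_x+U_z).
\]
This is a stationary field. By Minkowski's inequality, its moments are bounded uniformly in $\rho$. From \eqref{e:three} and \eqref{e:middle},
\begin{equation}\label{e:B}
h^{\rm B}\lesssim\rho^{-\alpha}\sum_{j=1}^{n-1}j^{-\nu}\sum_{s=0}^{n-j}\E[\Psi_{s,u}],\qquad\Psi_{s,u}:=\mu(0)\mu(y)\sum_xp_s(0,x)\,\widetilde U_x\,p_u(x,y).
\end{equation}
The term $j=n$ is absent because $y\ne0$. Put $m:=s+u=n-j$ and $\eps:=1/(2q_*)$.

Consider first the event $\{0\in\cC\}$. We have $\E[\Psi_{s,u};\,0\in\cC]\le\bar\mu\,\Q[\widetilde U_{X_s};\,X_m=y]$. If $u\ge s$, then \eqref{e:pin} and stationarity give
\[
\Q\big[\widetilde U_{X_s}^{1/\eps};\,X_m=y\big]\lesssim m^{-\nu}.
\]
If $u<s$, the same bound follows after time reversal. By H\"older's inequality and $\HH q$,
\[
\E[\Psi_{s,u};\,0\in\cC]\lesssim h_m(y)^{1-\eps}m^{-\nu\eps}\lesssim m^{-\nu}\eta^{q(1-\eps)}.
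\]
Now $q\eps\le1/2$ and $\sum_{j<n}j^{-\nu}(n-j)^{-\nu}\lesssim n^{-\nu}$. So this part of \eqref{e:B} is at most a constant times
\[
\rho^{-\alpha}\,n\,n^{-\nu}\eta^{q(1-\eps)}\le n^{-\nu}\eta^{q+1/2}.
\]

On $\{0\notin\cC\}$, the variable $\Psi_{s,u}$ vanishes unless $y\in\cC(0)$. Its moments are bounded, by \eqref{e:mtp} and $p_u\le1$. H\"older's inequality and Lemma \ref{l:clusters}(iii) give
\[
\E[\Psi_{s,u};\,0\notin\cC]\lesssim\rho^{-(d+\alpha)(1-\eps)}=\rho^{-d-\alpha/2}.
\]
This part of \eqref{e:B} is thus $\lesssim n\rho^{-d-\alpha}\rho^{-\alpha/2}\le n^{-\nu}\eta^{q_*+1/2}$.
\end{proof}

\section{Lower bound estimates and tail asymptotics}\label{s:low}

\subsection{Lower bounds}

By \eqref{e:order}, the next theorem completes the proof of Theorem \ref{t:main}. Its proof joins two walks by one edge, and it works near the diagonal as well as far from it.

\begin{theorem}\label{t:low}
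There is $n_0$ such that for all $n\ge n_0$ and $y\in\Z^d$,
\[
\E[p_n(0,y);\,0\in\cC]\gtrsim\frac{n}{(n^{1/\alpha}+|y|)^{d+\alpha}} .
\]
\end{theorem}

\begin{proof}
Put $R:=n^{1/\alpha}$. Given $\omega$, let $X$ and $Y$ be independent walks started at $0$ and $y$. Let $\mathbb M$ be the joint law of $(\omega,X,Y)$, restricted to $\{0,y\in\cC\}$. By Harris' inequality its total mass is at least $\theta^2$. The marginal of $(\omega,X)$ is at most $\bar\mu\Q$, and the same holds for $(\omega,Y)$ after a shift.

Let $n/4\le s\le n/2$ and $u:=n-1-s$. We will choose constants $K$, $\eps$, $L$ in this order, and then $n_0\ge4$ with $\eps n_0^{1/\alpha}\ge L_0\vee1$. Write $N(\gamma)$ for the number of steps of $\gamma$ of length at least $\eps R$. Let $V$ be the total number of visits of $X[0,s]$ and $Y[0,u]$ to the set $\{X_s,Y_u\}$. Let $G_s$ be the event that
\begin{itemize}
\item[(a)] $|X_s|\le KR$ and $|Y_u-y|\le KR$;
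\item[(b)] $|X_s-Y_u|\ge\eps R$;
\item[(c)] each of $N(X[0,s])$, $N(Y[0,u])$, $\mu(X_s)$, $\mu(Y_u)$ and $V$ is at most $L$.
\end{itemize}

By Proposition \ref{p:exit}(i), condition (a) fails on a set of measure $\lesssim K^{-\alpha}$. By \eqref{e:pM} and Proposition \ref{p:ondiag}, the set where (a) holds and (b) fails has measure at most
\[
\sum_{|x|\le KR}\ \sum_{|z-x|<\eps R}\E\big[\mu(x)\mu(z)p_s(0,x)p_u(y,z);\,0,y\in\cC\big]\lesssim K^d\eps^d .
\]
By stationarity, the two counts $N$ have mean $\lesssim\eps^{-\alpha}$, and the two degrees have bounded mean. For $V$ we note that
\[
\sum_{i\le s}\mathbb M(X_i=X_s)\lesssim1+\sum_{i\ge1}h_i(0)\lesssim1,
\]
and, again by \eqref{e:pM},
\[
\sum_{i\le s}\mathbb M(X_i=Y_u)=\sum_{i\le s}\mathbb M\big[\mu(X_i)p_u(y,X_i)\big]\lesssim n^{1-\nu}\le1 .
\]
The visits of $Y$ are bounded in the same way. Hence the constants can be chosen so that $\mathbb M(G_s)\ge\theta^2/2$.

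Let $\gamma'$ be a path of length $s$ from $0$ to $x$, and $\gamma''$ a path of length $u$ from $y$ to $z\ne x$. Let $\gamma$ consist of $\gamma'$, the step from $x$ to $z$, and the reversal of $\gamma''$. Adding the edge $\{x,z\}$ at most doubles $\mu(x)$ and $\mu(z)$, and leaves the other degrees unchanged. So \eqref{e:palm} gives
\[
\E[W(\gamma);\,0\in\cC]\ge J(x-z)\,2^{-V}\,\E[W(\gamma')W(\gamma'');\,0,y\in\cC],
\]
where $V$ counts the visits of $\gamma$ to $\{x,z\}$. Here $W(\gamma')=P_0(X[0,s]=\gamma')/\mu(x)$, and similarly for $\gamma''$.

We sum over the pairs $(\gamma',\gamma'')$ allowed by $G_s$, and over $s$. Each resulting path has $N(\gamma)\le2L+1$, so it arises from at most $2L+1$ values of $s$. Therefore
\[
\E[p_n(0,y);\,0\in\cC]\ge\frac{2^{-L}}{(2L+1)L^2}\sum_{n/4\le s\le n/2}\mathbb M\big[J(X_s-Y_u);\,G_s\big].
\]
On $G_s$ we have $L_0\le|X_s-Y_u|\le|y|+2KR$. The claim follows from {\bf(A)}.
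\end{proof}

\subsection{Proof of Theorem \ref{t:tail}}

Fix an integer $j_0\ge1$ and $\eps\in(0,1/8)$. Below, $o(1)$ refers to the limit $n\to\infty$, $\eta\to0$, with $j_0$ and $\eps$ fixed. Let $B_0$ and $B_y$ be the closed balls of radius $\eps\rho$ around $0$ and $y$. Call a path of length $n$ from $0$ to $y$ \emph{separated} if
\begin{itemize}
\item it stays in $B_0\cup B_y$;
\item all its passages between the two balls use the same edge $e=\{x,z\}$, with $x\in B_0$;
\item the number $j$ of steps from the first to the last crossing of $e$, both included, is at most $j_0$.
\end{itemize}
Put $\Sigma:=\sum_{\gamma\text{ separated}}\E[w(\gamma)]$.

\medskip
\emph{Step 1.} We show that
\begin{equation}\label{e:sep}
|\bar\mu h_n(y)-\Sigma|\le\big(Cj_0^{1-\nu}+o(1)\big)\,n\rho^{-d-\alpha},
\end{equation}
with $C$ independent of $j_0$ and $\eps$.

On $\{0\notin\cC\}$, the total weight $\mu(0)P_0(X_n=y)$ of all paths is at most $|\cC(0)|\1_{\{y\in\cC(0)\}}$. By Lemma \ref{l:clusters}(iii), this event contributes $O(\rho^{-d-\alpha})=o(n\rho^{-d-\alpha})$ to $\Sigma$.

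It remains to bound the contribution of non-separated paths to $h_n(y)$. We use Proposition \ref{p:main} with $q=q_*$. Types O and B contribute $O(\eta^{1/2})n\rho^{-d-\alpha}$. Type A with $j>j_0$ contributes at most $Cj_0^{1-\nu}n\rho^{-d-\alpha}$.

Call a path in $\omega$ \emph{bad} if it moves farther than $\eps\rho/2$ from its starting point, or if it ends within graph distance $j_0$ of an open edge longer than $\eps\rho/(2j_0)$. Consider a path of type A with $j\le j_0$ that is open in $\omega\cup e$. If neither its first $s$ steps nor its reversed last $u$ steps form a bad path, then it is separated. So, by \eqref{e:three} and the first bound in \eqref{e:middle}, the remaining paths contribute at most
\[
Cj_0\,n\rho^{-d-\alpha}\max_{s\le n}\max_{y'=\pm y}\E\big[\mu(0)\mu(y')P_0(X[0,s]\text{ is bad})\big].
\]
An isolated origin contributes nothing here. By Proposition \ref{p:exit}(i), stationarity and the finiteness of graph balls, $\Q^\circ(X[0,s]\text{ is bad})=o(1)$ uniformly in $s\le n$. The Cauchy--Schwarz inequality now gives \eqref{e:sep}.

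\medskip
\emph{Step 2.} Let $H$ be the graph formed by two independent copies of $\omega$ and one extra edge, the bridge, joining their origins $o_1$ and $o_2$. Map a separated path $\gamma$ to a path $\hat\gamma$ in $H$ as follows. Translate its vertices in $B_0$ by $-x$ into the first copy, and its vertices in $B_y$ by $-z$ into the second copy.

This map is injective, since $x=-\hat\gamma_0$ and $z=y-\hat\gamma_n$. Its image consists of the paths of length $n$ from the first copy to the second that have $j\le j_0$ and satisfy the following condition:
\begin{equation}\label{e:conf}
\text{in each copy, the path stays within distance $\eps\rho$ of its endpoint in that copy.}
\end{equation}

Let $\hat w$ be the weight $w$ computed in $H$. Let $\Pi$ be the set of pairs formed by a vertex of $\gamma$ in $B_0$ and a vertex of $\gamma$ in $B_y$. Then
\[
\sum_{e'\in\Pi}J(e')\lesssim n^2\rho^{-d-\alpha}=\eta^2\rho^{\alpha-d}=o(1).
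\]
Condition $\omega\cup e$ on all pairs of $\Pi\setminus\{e\}$ being closed. Condition $H$ on the corresponding translates of all pairs of $\Pi$ being closed in both copies. Under these conditionings, $w(\gamma)$ and $\hat w(\hat\gamma)$ have the same law. Opening any of the conditioned pairs can only decrease the weights. So both unconditioned expectations lie between $1-o(1)$ and $1$ times the common conditional expectation. By \eqref{e:palm} and {\bf(A)}, uniformly over separated paths,
\begin{equation}\label{e:two}
\E[w(\gamma)]=(1+o(1))J(x-z)\,\E[\hat w(\hat\gamma)]=\big(1+O(\eps)+o(1)\big)J(y)\,\E[\hat w(\hat\gamma)].
\end{equation}

\medskip
\emph{Step 3.} Let $a^i_s$ be the probability that the walk on $H$ started at $o_i$ does not cross the bridge in its first $s$ steps. Put $b_1:=1$. For $j\ge2$, let $b_j$ be the probability that, for the walk started at $o_2$, step $j-1$ crosses the bridge from $o_1$ to $o_2$. By \eqref{e:three}, the paths from the first copy to the second with given $(s,j,u)$ have total weight $a^1_s\,b_j\,a^2_u$.

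Condition \eqref{e:conf} holds if all three pieces stay within distance $\eps\rho/2$ of $o_1$ and $o_2$. Imposing it changes $\E[a^1_sb_ja^2_u]$ by $o(1)$, uniformly in $s,u\le n$ and $j\le j_0$. For the two outer pieces this follows from Proposition \ref{p:exit}(i), because the bridge only lowers their weights. For the middle piece it follows by dominated convergence.

Let $\cR_i$ be the resistance from $o_i$ to infinity in its own copy. At each visit to $o_i$, the probabilities of crossing the bridge at once and of escaping to infinity inside the copy are in the ratio $1:\cR_i^{-1}$. Hence $a^i_s\downarrow a^i:=(1+\cR_i)^{-1}$ as $s\to\infty$. Summing \eqref{e:two}, we obtain
\[
\frac{\Sigma}{nJ(y)}=(1+O(\eps))\,\E\Big[a^1a^2\sum_{j\le j_0}b_j\Big]+o(1).
\]
The walk from $o_2$ makes at least $k$ round trips over the bridge with probability $((1-a^1)(1-a^2))^k$. So if $a^1a^2>0$, then
\[
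a^1a^2\sum_{j\ge1}b_j=\frac{a^1a^2}{1-(1-a^1)(1-a^2)}=\frac1{1+\cR_1+\cR_2}.
\]
If $a^1a^2=0$, then every term $a^1a^2b_j$ vanishes, and so does the right side. Combine this with \eqref{e:sep}, let $\eps\to0$, and then let $j_0\to\infty$. \qed

\section{Appendix: Proof of Proposition \ref{p:nash}}

\subsection{Good cubes}

Fix a nested grid of cubes, where the cubes of level $j$ have side $3^j$. Write $\cE_B$ for the Dirichlet form restricted to the edges inside $B$, and $f_S$ for the average of $f$ over $S$. Put
\[
\delta:=\frac{d-\alpha}{10d},\qquad\kappa:=\frac{d\delta}4,\qquad v:=\frac{v_*}2,\qquad j':=\lfloor(1-\delta)j\rfloor .
\]
Choose $c_0\le1$ such that $J(z)\ge c_0L^{-d-\alpha}$ whenever $L_0\le|z|\le\sqrt d\,L$ and $L\ge1$. Put $A_0:=96/(c_0v^4)$ and $A:=2A_0$.

Let $j_*$ be a large integer. Call $j\ge j_*$ a base level if $j'<j_*$. For base levels put $v_j:=v_*$ and $g_j:=g_*$, where $g_*$ is the largest value of $3^{2dj}$ over all base levels. For the higher levels put
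\[
v_j:=v_{j'}(1-2\cdot3^{-\kappa j'}),\qquad g_j:=g_{j'}(1+3^{-\kappa j'}).
\]
If $j_*$ is large, then $v_j\ge v$ and $g_j\le2g_*$ for all $j\ge j_*$.

\begin{definition}
Let $B$ be a cube of level $j\ge j_*$ and side $L$. If $j$ is a base level, let $S_B$ be the largest cluster of $B$, with ties broken lexicographically. Otherwise let $S_B$ be the union of the sets $S_D$ over the good cubes $D\subset B$ of level $j'$. We call $B$ \emph{good} if $|S_B|\ge v_jL^d$ and, for all $f$,
\begin{align}
\max_{x\in S_B}(f(x)-f_{S_B})^2&\le g_j\,\cE_B(f),\label{e:ga}\\
\sum_{x\in S_B}(f(x)-f_{S_B})^2&\le Ag_jL^\alpha\,\cE_B(f).\label{e:gb}
\end{align}
\end{definition}

Both $S_B$ and the goodness of $B$ depend only on the edges inside $B$. By \eqref{e:ga}, the set $S_B$ of a good cube lies in one cluster of $B$.

\begin{lemma}\label{l:good}
If $j_*$ is large enough, then every cube of level $j\ge j_*$ and side $L$ is good with probability at least $1-L^{-\kappa}$.
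\end{lemma}

\begin{proof}
At a base level, \eqref{e:ga} and \eqref{e:gb} always hold, because two points of $S_B$ are joined by an open path with fewer than $L^d$ edges. The claim then follows from Theorem \ref{t:cited}(i).

For the higher levels we use induction. The constants below do not depend on $j_*$ or $g_*$. Put $\ell:=3^{j'}$ and $g:=g_{j'}$. The cube $B$ contains $I:=(L/\ell)^d$ cubes of level $j'$, and $L^{d\delta}\le I\le3^dL^{d\delta}$. Let $\cD$ be the set of good ones. By independence and Chebyshev's inequality,
\begin{equation}\label{e:many}
|\cD|\ge(1-2\ell^{-\kappa})I,
\end{equation}
except with probability $\ell^{2\kappa}/I\le L^{-2\kappa}$. Condition on the edges inside the small cubes and assume \eqref{e:many}. Then $|S_B|\ge v_jL^d$ and $|\cD|\ge I/2$. Write $f_D:=f_{S_D}$.

\medskip
\emph{Step 1: edges between small cubes.}
Call $D,D'\in\cD$ distant if they are neither equal nor adjacent, where diagonal neighbours count as adjacent. Put $\pi:=c_0L^{-d-\alpha}$ and $N:=\pi\ell^{2d}$. Since $d-\alpha=10d\delta$,
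\begin{equation}\label{e:sizes}
N\gtrsim L^{8d\delta},\qquad\ell^{\alpha-d}\lesssim L^{-9d\delta},\qquad L^\alpha\ell^{-d}\lesssim L^{-9d\delta}.
\end{equation}
On an enlarged probability space, choose independent Bernoulli variables $\zeta_{xz}\le\1_{\{\{x,z\}\in\omega\}}$ of mean $\pi$, one for each pair $\{x,z\}$ lying in distant cubes. For distant $D,D'$, put
\[
N_{DD'}:=\sum_{x\in S_D,\,z\in S_{D'}}\zeta_{xz},\qquad\chi_{x,D'}:=\sum_{z\in S_{D'}}(\zeta_{xz}-\pi),
\]
\[
\phi_{DD'}(f):=\sum_{x\in S_D}\chi_{x,D'}(f(x)-f_D).
\]
Since $\sum_{x\in S_D}(f(x)-f_D)=0$, we have the identity
\begin{equation}\label{e:id}
N_{DD'}(f_D-f_{D'})=\sum_{x\in S_D,\,z\in S_{D'}}\zeta_{xz}(f(x)-f(z))-\phi_{DD'}(f)+\phi_{D'D}(f).
\end{equation}
The mean of $N_{DD'}$ lies in $[v^2N,N]$. By Chebyshev's inequality, except with probability $O(I^2/N)$,
\begin{equation}\label{e:NDD}
v^2N/2\le N_{DD'}\le2N\qquad\text{for all distant }D,D'.
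\end{equation}

\medskip
\emph{Step 2: the error terms.}
Fix $D\in\cD$. Consider the Hilbert space of functions on $D$, modulo those of zero energy, with squared norm $\cE_D$. Let $G(x,x')$, for $x,x'\in S_D$, be the Gram matrix of the functionals $f\mapsto f(x)-f_D$. By \eqref{e:ga} and \eqref{e:gb}, we have $G(x,x)\le g$ and $\|G\|_{\rm op}\le Ag\ell^\alpha$. Hence
\[
\sum_{x,x'}G(x,x')^2\le\|G\|_{\rm op}\operatorname{tr}G\le Ag^2\ell^{\alpha+d}.
\]
The Gram matrix of the functionals $\phi_{DD'}$ is
\[
\Gamma(D',D'')=\sum_{x,x'\in S_D}\chi_{x,D'}\,\chi_{x',D''}\,G(x,x').
\]
The variables $\chi_{x,D'}$ are independent and centred. Their variances are at most $\sigma^2:=\pi\ell^d\le1$, and their fourth moments are at most $4\sigma^2$. So $\E\Gamma$ is diagonal with entries at most $gN$. Each entry of $\Gamma$ has variance at most
\[
2\sigma^4\sum_{x,x'}G(x,x')^2+4\sigma^2\sum_xG(x,x)^2\le g^2N^2\big(2A\ell^{\alpha-d}+4/N\big).
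\]
We bound the operator norm of $\Gamma-\E\Gamma$ by its Hilbert--Schmidt norm and take a union bound over $D$. Except with probability $O(I^3(\ell^{\alpha-d}+1/N))$, we get $\|\Gamma\|_{\rm op}\le2gN$ for all $D$. This means that
\begin{equation}\label{e:phi}
\sum_{D'}\phi_{DD'}(f)^2\le2gN\,\cE_D(f)\qquad\text{for all $f$ and all }D\in\cD .
\end{equation}
By \eqref{e:sizes}, both \eqref{e:NDD} and \eqref{e:phi} hold except with probability $O(L^{-5d\delta})$.

\medskip
\emph{Step 3: conclusion.}
Square \eqref{e:id} and sum over ordered distant pairs. By the Cauchy--Schwarz inequality, \eqref{e:NDD} and \eqref{e:phi},
\[
\sum_{D,D'\text{ distant}}(f_D-f_{D'})^2\le\frac{48\,g}{v^4N}\,\cE_B(f).
\]
Let $\bar f$ be the mean of the numbers $f_D$, $D\in\cD$, and put $Z:=\sum_D(f_D-\bar f)^2$. The sum of $(f_D-f_{D'})^2$ over all ordered pairs is $2|\cD|Z$. The adjacent pairs account for at most $4\cdot3^dZ\le|\cD|Z$. Since $|\cD|N\ge c_0\ell^dL^{-\alpha}/2$, we obtain
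\begin{equation}\label{e:coarse}
\ell^dZ\le A_0\,gL^\alpha\,\cE_B(f).
\end{equation}
Together with \eqref{e:gb} for the small cubes, this gives
\[
\sum_{x\in S_B}(f(x)-f_{S_B})^2\le\sum_{x\in S_B}(f(x)-\bar f)^2\le(A\ell^\alpha+A_0L^\alpha)\,g\,\cE_B(f)\le Ag_jL^\alpha\cE_B(f).
\]
For $x\in S_D$, we get from \eqref{e:ga} and \eqref{e:coarse} that
\[
|f(x)-f_{S_B}|\le|f(x)-f_D|+2\sqrt Z\le\big(1+2(A_0L^\alpha\ell^{-d})^{1/2}\big)\sqrt{g\,\cE_B(f)} .
\]
By \eqref{e:sizes}, the square of the bracket is at most $1+\ell^{-\kappa}$. So $B$ is good, except with probability $L^{-2\kappa}+O(L^{-5d\delta})\le L^{-\kappa}$.
\end{proof}

\subsection{The Nash-type inequality}

Let $r=3^j$ be large. Follow the sequence $j,j',j'',\dots$ down to the first level $i$ with $3^{2di}\le r^\alpha$, and put $\ell:=3^i$. Then $i\ge j_*$ and $\ell\ge r^c$ for some $c>0$. For a vertex $x$, let $D$ and $B$ be the cubes of levels $i$ and $j$ that contain it. Call $x$ \emph{regular} if
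\begin{itemize}
\item[(R1)] the cubes containing $x$ at the levels $j,j',\dots,i$ are all good;
\item[(R2)] $x$ lies in the same cluster of $D$ as $S_D$;
\item[(R3)] $\sum_{z\in D}\mu(z)\le2\ell^d(1+\E[\deg(0)])$.
\end{itemize}

For regular $x$ and $z\in S_D$, we have $(f(x)-f(z))^2\le\ell^d\cE_D(f)$. Averaging over $z$ and using (R3), we get
\[
\sum_{x\in D\text{ regular}}\mu(x)f(x)^2\lesssim\ell^{2d}\cE_D(f)+\sum_{z\in S_D}f(z)^2 .
\]
If $D$ contains a regular vertex, then (R1) shows that $S_D\subset S_B$ and that $B$ is good. By \eqref{e:gb},
\[
\sum_{z\in S_B}f(z)^2\lesssim r^\alpha\cE_B(f)+r^{-d}\Big(\sum_{z\in B}|f(z)|\Big)^2 .
\]
Summing over the cubes and using $\ell^{2d}\le r^\alpha$, we obtain
\begin{equation}\label{e:nashgrid}
\sum_{x\text{ regular}}\mu(x)f(x)^2\lesssim r^\alpha\cE(f)+r^{-d}\Big(\sum_x|f(x)|\Big)^2 .
\end{equation}

It remains to count the irregular vertices of $\cC$. By Lemma \ref{l:good}, (R1) fails with probability $\lesssim\ell^{-\kappa}$. By Chebyshev's inequality, (R3) fails with probability $\lesssim\ell^{-d}$. By Lemma \ref{l:clusters}(i), except with probability $O(1/\ell)$, the cube $D$ has at most one cluster with $\ell^{\alpha/4}$ or more vertices.

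Suppose that this holds and that $D$ is good. A vertex of $\cC\cap D$ that violates (R2) then lies in a cluster of $D$ with fewer than $\ell^{\alpha/4}$ vertices. That cluster contains a vertex with an open edge leaving $D$. Since $\alpha/2<1$, the expected number of vertices with such an edge is at most
\[
C\sum_{z\in D}\operatorname{dist}(z,D^c)^{-\alpha/2}\lesssim\ell^{d-\alpha/2}.
\]
So these violations affect an expected fraction $O(\ell^{-\alpha/4})$ of $D$. Altogether, for some $\kappa_1>0$,
\begin{equation}\label{e:irr}
r^{-d}\sum_{x\in B}\Pp(x\in\cC,\ x\text{ is not regular})\lesssim r^{-\kappa_1}.
\end{equation}

Finally, let $\iota_r(x)$ be the fraction of the $r^d$ translates of the grid, taken modulo $r\Z^d$, for which $x$ is not regular. This is a stationary field, and $\E[\iota_r(0);\,0\in\cC]$ equals the left side of \eqref{e:irr}. Averaging \eqref{e:nashgrid} over the translates proves Proposition \ref{p:nash}. \qed

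\end{document}
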